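\documentclass[pre,aps,amssymb,amsmath]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Chaos, nonintegrability and flights of an atom in a standing-wave
cavity at finite detuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a two-level atom with recoil in a lossless standing-wave cavity.
Chaos and L\'evy flights in its semiclassical equations are known from
simulations and approximate reductions. Here the full equations are treated
rigorously, with no smallness assumption on the detuning $\delta$ or the
recoil frequency $\alpha$. They have an additional meromorphic integral if and
only if $\delta=0$. In an explicit window of energies the flow reduces exactly
to an area-preserving map between the nodes of the wave. For every $\alpha$
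and every $\delta$ outside a discrete set, all but isolated energies of the
window carry a Smale horseshoe. For every $\delta\neq0$ and every energy of the
window, there is a horseshoe for all $\alpha$ outside a discrete set. Near
resonance we calculate the separatrix splitting. Its first-order coefficient
never vanishes identically, and it grows like $\alpha^{-1/4}$ as $\alpha\to0$.
On each of these chaotic energy levels the atom can follow, within a bounded
distance, any path of sufficiently small speed. Every transport exponent
$0\le\mu\le2$ in $x^2\sim\tau^\mu$ is realized, and no larger one is possible.
\end{abstract}
\maketitle

\section{Introduction}

An atom strongly coupled to a cavity mode exchanges both energy and momentum
with the field. When the mode is a standing wave, the Rabi oscillations set the
force on the atom, and the position of the atom sets the rate of the
oscillations. This feedback was proposed as a source of Hamiltonian chaos in
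\cite{PK,PS}. Throughout the paper, chaos means chaos of the semiclassical
equations.

Prants, Edelman and Zaslavsky \cite{PEZ} studied these equations with the back
action of the atom on the field included. They froze the position in the
equations for the internal variables, obtained a parametrically driven
pendulum, and derived an exponentially small lower estimate for its stochastic
layer. Their simulations showed positive Lyapunov exponents, L\'evy flights,
and transport with $\langle x^2\rangle\sim\tau^{1.13}$ and $\tau^{2.2}$. Fractal
scattering functions were found in \cite{PA,UKP}. For a strong classical wave,
Argonov and Prants \cite{AP} recognized that the dipole moment jumps at the
nodes, and built a theory of transport on a map with random phases. That theory
assumes a small detuning and slow atoms. To our knowledge, neither chaos nor
nonintegrability has been proved for the equations themselves. The
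nonintegrability theorem of \cite{MS} concerns a different model, with atoms at
rest and counter-rotating terms.

We prove both properties and borrow several ideas to do so. The use of area
preservation near an unstable periodic orbit goes back to Conley \cite{C}. The
alternative between coinciding separatrices and transverse homoclinic orbits
in analytic systems is developed in \cite{CR,dPS}. Analyticity of a splitting
in a parameter is used, for example, in \cite{GGM}, and stationary phase in
splitting problems in \cite{ELP}. The nonintegrability proof follows Ziglin
\cite{Z} and the work on Lam\'e and higher variational equations
\cite{MSi,MRS}. The main new ingredient is a convexity identity that controls
every trajectory between two nodes, at any $\alpha$ and $\delta$. It lets us
continue the splitting from resonance to finite detuning.

Section~\ref{basic} gives the equations and the energy window. The exact node
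map is constructed in Sec.~\ref{node}. In Sec.~\ref{split} we calculate the
splitting in two limits, and in Sec.~\ref{chaos} we deduce chaos for all
parameters outside an analytic set (Theorem~1). Nonintegrability at every
nonzero detuning is proved in Sec.~\ref{nonint} (Theorem~2).
Section~\ref{flights} treats flights and transport (Theorem~3).

\section{Basic equations}\label{basic}

Let $x$ and $p$ be the normalized position and momentum, $z$ the population
inversion, and $u,v$ the combined atom-field variables of \cite{PEZ}. The
equations of that paper read
\be
\dot x=\alpha p,\quad \dot p=-u\sin x,\quad \dot u=\delta v,\quad
\dot v=-\delta u-\tfrac12P'(z)\cos x,\quad \dot z=-v\cos x,
\label{sys}
\ee
where the dot is $d/d\tau$ and
\be
u^2+v^2=P(z)\equiv4(N-z)(S^2-z^2).
\label{cas}
\ee
Here $S>0$ is the length of the Bloch vector and $N>-S$ is the number of
excitations. We fix them once and for all, with $N\ne S$, and take $\alpha>0$.
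The inversion lies between $-S$ and $z_+=\min(N,S)$. Over this interval
(\ref{cas}) defines an analytic surface $\B$ diffeomorphic to a sphere. With
$u+iv=\sqrt P e^{i\varphi}$, the pairs $(x,p)$ and $(\varphi,z)$ are canonical
for the Hamiltonian
\be
W=\tfrac12\alpha p^2-u\cos x-\delta z .
\label{W}
\ee
Areas on $\B$ are measured by $dz\,d\varphi$, so $|\B|=2\pi(z_++S)$.

The system is invariant under the reflection $(x,p)\to(-x,-p)$ and under the
reversal $(\tau,p,v)\to(-\tau,-p,-v)$. It is also invariant under the shift
$x\to x+\pi$ combined with $\iota(u,v,z)=(-u,-v,z)$.

The energy of an atom at rest at the antinode $x=0$ is $h=-u-\delta z$. Along
any trajectory
\be
\dot h=-\delta\,v\,(1-\cos x).
\label{hdot}
\ee
The surface $\B$ has positive curvature. Indeed, $2PP''-P'^2$ has derivative
$48P>0$ and is negative at $z_+$, so $(\sqrt P)''<0$. The poles are simple
roots of $P$. Hence the linear function $h$ has exactly two critical points on
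$\B$, both nondegenerate. Define
\be
E_0(\delta)=\max_{\B}(-\delta z)=\max(\delta S,-\delta z_+),\qquad
E_1(\delta)=\max_{\B}h .
\ee
The function $E_1$ is analytic, and $E_0<E_1$ because the poles are not
critical points of $h$. We study the levels $W=E$ in the \emph{window}
\be
E_0(\delta)<E<E_1(\delta),
\label{window}
\ee
and write $\mathcal P$ for the set of such triples $(\alpha,\delta,E)$.

In the window, $h=E$ is a simple closed curve on $\B$. It bounds the cap $h>E$,
whose area is
\be
A=2\int\arccos\frac{E+\delta z}{\sqrt{P(z)}}\,dz ,
\label{area}
\ee
the integral being taken over the $z\in(-S,z_+)$ with $P>(E+\delta z)^2$. The
closed cap lies in $u<0$, so $A<|\B|/2$. The set $x=p=0$, $h=E$ is a periodic
orbit $\gamma_0$, the Rabi oscillation of an atom resting at the antinode. Its
shifted copy at $x=j\pi$ is denoted by $\gamma_j$.

\section{Reduced dynamics and the node map}\label{node}

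At a node of the wave, $\alpha p^2/2=E+\delta z\ge E-E_0>0$. Thus all nodes are
crossed transversally, and a crossing in a given direction is specified by a
point of $\B$. Inside the cell $|x|<\pi/2$ we eliminate $u$ by (\ref{W}) and get
$\ddot x=[\alpha(E+\delta z)-\dot x^2/2]\tan x$. The substitution
\be
y=\int_0^x\frac{dx'}{\sqrt{\cos x'}},\qquad |y|<y_0\equiv y(\pi/2)<\infty,
\ee
removes the velocity term:
\be
\ddot y=\alpha(E+\delta z)\frac{\sin x}{(\cos x)^{3/2}}=a(\tau)\,y,\qquad
a(\tau)\ge\lambda^2\equiv\alpha(E-E_0).
\label{convex}
\ee
The inequality follows from $|y|\le|x|/\sqrt{\cos x}\le|\tan x|/\sqrt{\cos x}$.
Whatever the internal variables do, the antinode repels the atom.

Once $y\dot y\ge0$ and $(y,\dot y)\neq(0,0)$, Eq.~(\ref{convex}) makes $|y|$
increase until a node is reached, which takes a finite time. An atom entering
the cell from the left therefore has one of three fates.

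(i) It is \emph{transmitted}, with $p>0$ all the way.

(ii) It is \emph{reflected}, with one turning point, and does not reach $x=0$.

(iii) It is \emph{captured}, with $x<0$ and $p>0$ for all later times.

In case (iii) the quantity $g=d|y|/d\tau+\lambda|y|$ obeys $\dot g\ge\lambda g$.
Since $y$ is bounded, $g\le0$. Counting time from the entrance, we obtain
\be
|x(\tau)|\le|y(\tau)|\le y_0e^{-\lambda\tau}.
\label{decay}
\ee
Then $p\to0$, because $\dot p$ is bounded, and $h\to E$. So the captured
trajectory tends to $\gamma_0$.

The linearization transverse to $\gamma_0$ is $\ddot x=\alpha(E+\delta z)x$,
with a positive periodic coefficient. Hence $\gamma_0$ is hyperbolic, its
multipliers are positive, and its Floquet solutions have no zeros. The branch
$x<0$ of its local stable manifold meets a nearby section $x={\rm const}$ in an
analytic circle. The flow carries this circle back to the node, transversally
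to all the intermediate sections. The captured states thus form an analytic
simple closed curve $C^s\subset\B$. Local invariant manifolds of an analytic
family depend analytically on its parameters \cite{CFL}, so $C^s$ depends
analytically on $(\alpha,\delta,E)\in\mathcal P$.

The transmitted and the reflected states are open sets that fill
$\B\setminus C^s$. The flow maps the transmitted set diffeomorphically, and
with preservation of area, onto the section $x=0$, $p>0$. This section is the
disc $h<E$, of area $|\B|-A$. So the transmitted set is one component of
$\B\setminus C^s$. The reflected set is the other one, a disc $D^s$ of area $A$.

By reversal and reflection, the states leaving through the right node have the
same structure in the past. We apply $\iota$ to them, so that they become the
entrance states of the next cell. The unstable manifold of $\gamma_0$ then
gives an analytic curve $C^u$. The atoms that have just been reflected fill a
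disc $D^u$ of area $A$, bounded by $C^u$. Transmission defines the
\emph{node map}
\be
T:\ \B\setminus\overline{D^s}\to\B\setminus\overline{D^u},
\ee
an analytic area-preserving diffeomorphism that depends analytically on the
parameters. No approximation has been made.

Put $D_0=\overline{D^u}$, and $D_{j+1}=T(D_j)$ as long as $D_j$ misses
$\overline{D^s}$. These discs are pairwise disjoint, since $T$ is injective and
its image misses $D_0$. Each has area $A$. Therefore there is a first index
$k\ge0$ for which $D_k$ meets $\overline{D^s}$. We say that the separatrix is
\emph{doubled} if $D_k=\overline{D^s}$. This means that the whole right-moving
branch of the unstable manifold of $\gamma_0$ coincides with a branch of the
stable manifold of $\gamma_{k+1}$. Let $\Sigma\subset\mathcal P$ be the set of
parameters with a doubled separatrix.

\section{Calculation of the separatrix splitting}\label{split}

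At $\delta=0$ the variable $u$ is constant. Then $D^s=\{u<-E\}$ and
$D^u=\{u>E\}$, and $T$ reverses the sign of $u$. The separatrix is doubled with
$k=1$. On it $u=-E$, and with $\omega=\sqrt{\alpha E}$,
\be
1-\cos x=\frac{2}{\cosh^2\omega\tau},\qquad
(v,z)=(V,Z)\Big(\theta+\tau-\frac2\omega\tanh\omega\tau\Big).
\ee
Here $\theta$ is an arbitrary phase, $V=-Z'$, and $Z$ is the bounded periodic
solution of $Z'^2=P(Z)-E^2$. It is a Weierstrass function, shifted by the
imaginary half-period, plus a constant. If $\Omega$ is its real frequency and
$q\in(0,1)$ its nome, the Fourier series of ${\rm sn}^2$
\cite[Eq.~22.11.13]{DLMF} gives
\be
V(\theta)=-2\Omega^3\sum_{n\ge1}\frac{n^2q^n}{1-q^{2n}}\sin n\Omega\theta .
\ee
Neither $\Omega$ nor $q$ depends on $\alpha$.

For small $\delta$ the index remains $k=1$. The unstable manifold of $\gamma_0$
and the stable manifold of $\gamma_2$ cut the section $x=\pi$, $p>0$ in two
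curves close to $u=-E$. Extend $\theta$ analytically to a neighborhood of that
circle, and write the curves as $h=h^u(\theta)$ and $h=h^s(\theta)$. Since $h=E$
on $\gamma_0$ and on $\gamma_2$, Eq.~(\ref{hdot}) gives exactly
\be
h^u=E-\delta\int_{-\infty}^0v(1-\cos x)\,d\tau,\qquad
h^s=E+\delta\int_0^\infty v(1-\cos x)\,d\tau ,
\ee
each integral being taken along the respective trajectory. The bound
(\ref{decay}) allows us to pass to the limit $\delta\to0$ in the integrals. By
analyticity, locally uniformly in $\alpha$ and $E$,
\be
h^s-h^u=\delta M(\theta)+O(\delta^2),
\label{gap}
\ee
where the Melnikov function is
\be
M(\theta)=-\frac{4\Omega^3}{\omega}\sum_{n\ge1}\frac{n^2q^n}{1-q^{2n}}\,
I\Big(\frac{n\Omega}{\omega}\Big)\sin n\Omega\theta,\qquad
I(\kappa)=\int_{-\infty}^\infty\frac{\cos[\kappa(s-2\tanh s)]}{\cosh^2s}\,ds .
\label{mel}
\ee

The phase $s-2\tanh s$ has two stationary points, $\cosh^2s=2$, which are the
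two nodes. At the positive one its value is $-b$, with
$b=\sqrt2-\ln(1+\sqrt2)$, and its second derivative is $\sqrt2$. The method of
stationary phase yields
\be
I(\kappa)=2^{1/4}\sqrt{\pi/\kappa}\,\cos(b\kappa-\pi/4)+O(1/\kappa),
\qquad\kappa\to\infty .
\label{stat}
\ee
The periodic functions $\cos(\beta-\pi/4)$ and $\cos(2\beta-\pi/4)$ have no
common zero. Hence
\be
\max\{|I(\kappa)|,|I(2\kappa)|\}\ge{\rm const}\cdot\kappa^{-1/2}>0
\label{two}
\ee
for all large $\kappa$. Taking $\kappa=n\Omega/\omega$ with $n$ large, we find
that $M\not\equiv0$ \emph{for every} $\alpha>0$ \emph{and every} $E$ \emph{in
the window}. Thus the points of $\mathcal P$ that are close to a given resonant
point and have $\delta\ne0$ lie outside $\Sigma$.

Taking $\kappa=\Omega/\omega$ in (\ref{two}), and using (\ref{stat}) for an
upper bound, we also get
\be
C^{-1}\alpha^{-1/4}\le\max_\theta|M(\theta)|\le C\alpha^{-1/4}
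\qquad(\alpha\to0,\ E\text{ fixed}).
\label{quarter}
\ee
The splitting is the usual measure of the width of the stochastic layer. To
first order in $\delta$ it is therefore not exponentially small in the recoil
frequency. The exponent in (\ref{quarter}) agrees with the size of the jumps
estimated in \cite{AP}. The lower estimate of \cite{PEZ} was made at larger
detuning and with $\cos x$ frozen, which leaves out the nodes.

We need a second limit, in which $\delta\ne0$ and $E$ are fixed and
$\epsilon=\alpha^{-1/2}\to0$. By (\ref{hdot}) and (\ref{decay}), the curves
$C^s$ and $\iota C^u$ lie in an annulus $|h-E|\le C\epsilon$. A disc of area $A$
with its boundary in this annulus cannot contain the connected set
$h<E-C\epsilon$, which is too large. So it misses that set, and by area it
contains the cap $h>E+C\epsilon$. It follows that $\overline{D^s}\subset\{u<0\}$
and $\overline{D^u}\subset\{u>0\}$ are disjoint. It also follows that
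$\iota C^u$ passes within $O(\epsilon)$ of every point of the curve $h=E$.

In the time $s=\tau/\epsilon$ we have $d^2x/ds^2=-u\sin x$, while $(u,v,z)$ moves
with speed $O(\epsilon)$. At the node $x=\pi/2$ an unstable trajectory has
$\frac12(dx/ds)^2=E+\delta z=-u+O(\epsilon)$, which is the separatrix energy of
the frozen pendulum. It therefore crosses the next cell in a bounded time $s$,
and its internal state changes by $O(\epsilon)$. So $T(C^u)$ lies in an annulus
of the same kind, $D_1$ overlaps $D^s$, and $k=1$.

Suppose that the separatrix is doubled along a sequence $\alpha\to\infty$.
Choose a point $(u_*,v_*,z_*)$ of the curve $h=E$ with $v_*\ne0$, and choose
connecting trajectories whose internal states at $x=\pi$ tend to it. Each has
$h=E$ at both ends, so $\int v(1-\cos x)\,ds=0$ by (\ref{hdot}). But dominated
convergence, justified by (\ref{decay}), gives
\be
\int_{-\infty}^\infty v(1-\cos x)\,ds\ \to\
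\int_{-\infty}^\infty\frac{2v_*\,ds}{\cosh^2(\sqrt{|u_*|}\,s)}
=\frac{4v_*}{\sqrt{|u_*|}}\neq0 .
\label{large}
\ee
This is a contradiction. Thus, \emph{for $\delta\neq0$, the point
$(\alpha,\delta,E)$ lies outside $\Sigma$ for all large $\alpha$.}

\section{Poincar\'e sections and chaos at finite detuning}\label{chaos}

We first show that a separatrix that is not doubled always has a transverse
intersection. We use Moser's theorem \cite{M56}: on an analytic section
transverse to $\gamma_0$ in its energy level there are analytic canonical
coordinates in which the return map is
\be
F_1(\xi,\eta)=\big(\Lambda(J)\,\xi,\ \eta/\Lambda(J)\big),\qquad
J=\xi\eta,\quad\Lambda(0)>1,
\label{moser}
\ee
with $\Lambda$ analytic. We orient the axes so that $\eta>0$ is the stable branch
with $x<0$ and $\xi>0$ is the unstable branch with $x>0$. The atoms transmitted
from left to right then pass through the quadrant $\xi,\eta>0$.

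Let $D_k\ne\overline{D^s}$. The curve $\partial D_k$ meets $\overline{D^s}$.
Otherwise $\overline{D^s}$ would lie in the interior of $D_k$, although the two
have equal areas. The curve is not contained in $\overline{D^s}$ either. If it
were, the connected set $\B\setminus\overline{D^s}$, which is too large to lie
in $D_k$, would miss $D_k$. Then $D_k\subset\overline{D^s}$, and the two discs
would coincide by area. The same statements hold with the discs interchanged.

We thus have an analytic arc $\beta_1\subset\partial D_k$ that lies outside
$\overline{D^s}$ and ends on $C^s$. We also have an arc of $C^s$ that lies
outside $D_k$ and ends on $\partial D_k$. A short end piece of the latter, pulled
back by $T^k$, is an analytic arc $\beta_2$ that lies outside $\overline{D^u}$
and ends on $C^u$.

Carry $\beta_1$ forward, and the exit states $\iota\beta_2$ backward, to the
section (\ref{moser}). Both arcs arrive in the positive quadrant. The first
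ends on the $\eta$ axis and the second on the $\xi$ axis. Along each of them $J$
is analytic and vanishes to finite order at the end. So the arcs can be written
as $\eta=\eta_1(J)$ and $\xi=\xi_2(J)$, where $\eta_1$ and $\xi_2$ are convergent
series in a fractional power of $J$ with positive constant terms. The $r$th
iterate of the first arc meets the second one when
\be
r=\nu(J)\equiv\frac{\ln[\eta_1(J)\xi_2(J)]-\ln J}{\ln\Lambda(J)} .
\ee
As $J\to+0$ we have $\nu\to\infty$ and $J\nu'\to-1/\ln\Lambda(0)\neq0$. For every
large integer $r$ there is thus a simple root, which is a transverse
intersection of $T(\beta_1)$ with $\beta_2$. Consequently $T^{2k+1}(C^u)$ meets
$C^s$ transversally. In other words, there is a transverse heteroclinic orbit
$\Gamma_+$ from $\gamma_0$ to $\gamma_{2k+2}$. Modulo $2\pi$ in $x$ it is
homoclinic, and the Smale--Birkhoff theorem \cite{M73,KH} gives a horseshoe.

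A transverse intersection persists under small changes of the parameters, and
it excludes doubling. Hence $\Sigma$ is \emph{closed} in $\mathcal P$.

Near a point of $\Sigma$ the index $k$ is constant, because the discs $D_j$ with
$j<k$ stay away from $\overline{D^s}$ and $D_k$ still overlaps it. In a tubular
neighborhood of $C^s$, the curve $\partial D_k$ is the graph of a function
$d(\theta;\alpha,\delta,E)$ that is analytic in all its arguments. Locally
$\Sigma$ is the set where $d$ vanishes for all $\theta$.

Now take an analytic path in $\mathcal P$, parametrized by an interval, and
consider the parameter values at which its intersections with $\Sigma$
accumulate. They form a closed set, whose image lies in $\Sigma$. By the identity
theorem, applied to $d$ for each $\theta$, this set is also open. Therefore
\emph{an analytic path either lies in $\Sigma$ or meets it in a set with no
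accumulation point in the interval.}

\medskip\noindent{\bf Theorem 1.} {\it For $(\alpha,\delta,E)\in\mathcal P
\setminus\Sigma$ the level $W=E$ contains a transverse heteroclinic orbit from
$\gamma_0$ to $\gamma_{2k+2}$. Modulo $2\pi$ in $x$ it contains a horseshoe, and
the flow has positive topological entropy. The set $\Sigma$ is closed, has
measure zero, and has the following properties.

{\rm(a)} For every $\alpha>0$ there is a set $\Delta_\alpha$ of detunings, finite
in every bounded interval, such that for $\delta\notin\Delta_\alpha$ only
isolated energies of the window correspond to points of $\Sigma$.

{\rm(b)} For every $\delta\ne0$ and every $E$ in the window, the values of
$\alpha$ that correspond to points of $\Sigma$ are bounded above and can
accumulate only at $0$.}\medskip

To prove (a), take the path $E=[\delta S+E_1(\delta)]/2$, $\delta\ge0$, at fixed
$\alpha$. It is analytic and extends inside $\mathcal P$ slightly past
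$\delta=0$. By (\ref{gap}) and $M\not\equiv0$ it does not lie in $\Sigma$. So it
meets $\Sigma$ finitely often over each bounded interval of $\delta\geq0$. For
$\delta\le0$ use $E=[-\delta z_++E_1(\delta)]/2$. Let $\Delta_\alpha$ consist of
the detunings at all these intersections. For any other $\delta$ the window is
itself an analytic path not contained in $\Sigma$, which proves (a). Statement
(b) follows from (\ref{large}), applied to the path $0<\alpha<\infty$. Fubini's
theorem then shows that $\Sigma$ has measure zero.

\section{Nonintegrability}\label{nonint}

The next result has no exceptional parameters. We regard (\ref{sys}) as a
system on the complex manifold (\ref{cas}).

\medskip\noindent{\bf Theorem 2.} {\it For any $\alpha>0$, the system has a
meromorphic first integral independent of $W$, on a connected neighborhood of
the complex surface $x=p=0$, if and only if $\delta=0$.}\medskip

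At $\delta=0$ the integral is $u$. Let $\delta\ne0$ and suppose that an integral
exists. For all but countably many $E$ in the window, it restricts to a
nonconstant meromorphic germ $f(\xi,\eta)$ on a section transverse to $\gamma_0$
in the level $W=E$.

The complex continuation of $\gamma_0$ is
\be
z=Z(t),\quad v=V(t)=-Z'(t),\quad u=U(t)=-E-\delta Z(t),\qquad
Z'^2=P(Z)-(E+\delta Z)^2 .
\ee
The cubic on the right is negative at $-S$ and $z_+$, and positive somewhere
between them and at $+\infty$. So it has three simple roots, and
$Z=\wp(t)+{\rm const}$. The complex orbit is a torus punctured at $t=0$.
Following nearby complex trajectories along its two basic loops gives two
area-preserving maps of the section, $F_1$ and $F_2$. Both preserve $f$. The real
loop gives the map (\ref{moser}), and the commutator is the map around the
puncture. Its linear part is the local monodromy of the Lam\'e equation
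\be
\psi''=Q\psi,\qquad Q=\alpha(E+\delta Z)=\frac{n(n+1)}{t^2}+O(1),\qquad
n(n+1)=\alpha\delta .
\label{lame}
\ee
The eigenvalues $e^{\pm2\pi in}$ have modulus one when $n$ is real. Otherwise
${\rm Re}\,n=-1/2$ and they are negative.

We claim that $F_1$ and $F_2$ commute. The curves of zeros and poles of $f$ are
invariant under $F_1$, and they can only be the axes. Indeed, $J$ is nonconstant
on any other branch, so an iterate of $F_1$ fixing that branch would act on it
with finite order, whereas $F_1$ expands $\xi$. Thus $f$ is a monomial, possibly
with negative exponents, times a nonvanishing holomorphic factor. Invariance
under (\ref{moser}) now forces $f=f(J)$.

Since $F_2$ preserves $f$, its linear part multiplies $J$ by a constant. So it is
diagonal or antidiagonal. In the antidiagonal case the commutator would have
the eigenvalues $\Lambda(0)^{\pm2}$, which are positive and different from $1$.
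This was excluded above. In the diagonal case the constant is $1$, because the
determinant is $1$, and invariance of $f(J)$ gives $J\circ F_2=J$. Hence
$F_2=(\mu\xi,\eta/\mu)$ with $\mu(0,0)\neq0$. Preservation of area means
$\xi\mu_\xi=\eta\mu_\eta$, so $\mu=\mu(J)$, and the claim follows.

The map around the puncture is therefore the identity. Its linear part shows
that $n$ is an integer, and we may take $n\ge1$ since $\delta\neq0$. This already
proves the theorem unless $\alpha\delta\in\{2,6,12,\dots\}$. For these values we
calculate the cubic terms of the map.

Near the puncture define the independent variable $t$ by $z=Z(t)$. On the energy
level $u=(U+\alpha p^2/2)/\cos x$, and $dt/d\tau=v\cos x/V$. The equations for
$(x,p)$ then have the Hamiltonian
\be
K=\int_U^u\frac{V\,du'}{\sqrt{P(Z)-u'^2}}
=(u-U)+\frac{U(u-U)^2}{2V^2}+\dots=K_2+K_4+\dots,
\ee
where the root equals $V$ at $u'=U$, and
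\be
K_2=\frac{\alpha p^2+Ux^2}{2},\qquad
K_4=\frac{\alpha p^2x^2}{4}+\frac{5Ux^4}{24}+\frac{UK_2^2}{2V^2}.
\ee
As $Q$ is even, (\ref{lame}) has solutions $\psi_1=t^{-n}(1+\dots)$ and
$\psi_2=t^{n+1}(1+\dots)$ with even series in the brackets. Put
$x=\psi=c_1\psi_1+c_2\psi_2$ and $\alpha p=\psi'$. By variation of constants, the
cubic part of the map in $(c_1,c_2)$ is a nonzero multiple of the Hamiltonian
vector field of $\Res_{t=0}K_4$. Using
$(\psi^3\psi')'=3\psi^2\psi'^2+Q\psi^4$ we find
\be
\alpha\Res K_4=-\Res\Big[\frac{7}{24}Q\psi^4
+\frac{Q(\psi'^2-Q\psi^2)^2}{8\alpha^2V^2}\Big].
\label{res}
\ee
The coefficient $R(E)$ of $c_1^3c_2$ in (\ref{res}) is a polynomial in $E$, since
all the Laurent coefficients involved are. It must vanish at all but countably
many energies of the window, so $R\equiv0$.

To see that this is false, put $t=s/\sqrt{\alpha E}$ and let $E\to\infty$. The
invariants of $\wp$ are $g_2=O(E)$ and $g_3=O(E^2)$. Hence $Z/\alpha E\to s^{-2}$
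and $Q/\alpha E\to Q_0=1+n(n+1)/s^2$, coefficient by coefficient. The second term
in (\ref{res}) carries an extra factor $O(1/E)$ relative to the first. Therefore
\be
R(E)=-\tfrac76(\alpha E)^n\big[\Res_{s=0}Q_0\chi+o(1)\big],
\label{lead}
\ee
where $\chi=\psi_1^3\psi_2$ is now formed from the normalized solutions of
$\psi''=Q_0\psi$. Like any product of four solutions, it satisfies
\be
\chi^{(5)}-20Q_0\chi'''-30Q_0'\chi''+(64Q_0^2-18Q_0'')\chi'
+(64Q_0Q_0'-4Q_0''')\chi=0 .
\ee
Set $m=2n+1$ and $\chi=\sum b_js^{2-j}$, summed over odd $j\le m$, with $b_m=1$
and $b_{m+2}=0$. Then
\be
j(m^2-j^2)(4m^2-j^2)\,b_j+(j+1)\big[32(m^2-1)-20j(j+2)\big]b_{j+2}
+64(j+2)\,b_{j+4}=0 .
\label{rec}
\ee
We show by downward induction that $b_j\ne0$ and
\be
0<\rho_j\equiv-b_{j+2}/b_j<(m^2-j^2)/4\qquad(j=m-2,\dots,3,1).
\label{ratio}
\ee
The start is $\rho_m=0$. If $b_{j+2}\neq0$ and $\rho_{j+2}\le[m^2-(j+2)^2]/4$,
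then (\ref{rec}) gives
\begin{align}
-j(m^2-j^2)(4m^2-j^2)\frac{b_j}{b_{j+2}}
&\ge(j+1)\big[32(m^2-1)-20j(j+2)\big]-16(j+2)\big[m^2-(j+2)^2\big]\nonumber\\
&=4j(4m^2-j^2)+36j^2+120j+96 .
\end{align}
The right side exceeds $4j(4m^2-j^2)$, which proves (\ref{ratio}). Finally,
\be
\Res Q_0\chi=b_3+n(n+1)b_1=b_1\big[(m^2-1)/4-\rho_1\big]\neq0 .
\ee
This contradicts $R\equiv0$ and completes the proof of Theorem~2.

\section{Statistical properties and control of flights}\label{flights}

The node map gives exact statistical information at every point of
$\mathcal P$. The area on $\B$ is the flux of the microcanonical ensemble through
a node. So the fraction of this flux that is turned back in one cell is exactly
$A/|\B|$. It is given by (\ref{area}) and does not depend on $\alpha$.

Call a flight the motion between two successive turning points, and let $\ell$
be the number of nodes it crosses. Flights start in $D^u$, which we equip with
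the normalized area. The sets $T^{j-1}\{\ell\ge j\}$, $j\ge1$, are disjoint, for
the same reason as the discs $D_j$. Summing their areas gives a bound of Kac
type (compare \cite{Me}),
\be
\langle\ell\rangle\le|\B|/A .
\label{kac}
\ee
Equality holds exactly when almost every state has a turning point in its past.

Conservation of energy bounds the speed:
\be
|\dot x|\le\sqrt{2\alpha[E+E_1(-\delta)]}\,.
\ee
For any ensemble of bounded energy, the $2m$th moment of the displacement is
therefore $O(\tau^{2m})$. In particular, the exponent $2.2$ measured in
\cite{PEZ} can hold only over a finite range of times. Up to the ballistic limit,
however, the atom can be made to do anything on large scales.

\medskip\noindent{\bf Theorem 3.} {\it For $(\alpha,\delta,E)\in\mathcal P
\setminus\Sigma$ there are $c,C>0$ with the following property. For every real
function $f$ on $[0,\infty)$ with Lipschitz constant at most $c$, some trajectory
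of energy $E$ satisfies $|x(\tau)-f(\tau)|\le C$ for all $\tau\ge0$.}\medskip

The orbit $\Gamma_+$ of Sec.~\ref{chaos} displaces the atom by $L=2(k+1)\pi$, and
its mirror image $\Gamma_-$ displaces it by $-L$. Modulo $2\pi$ both are
transverse homoclinic orbits of $\gamma_0$. By the Smale--Birkhoff theorem
\cite{M73,KH}, the flow near them contains a suspension of the full shift on the
symbols $-1,0,1$, with a positive H\"older continuous return time. The symbol
$0$ stands for a stay near the Rabi oscillation, and $\pm1$ for one excursion
along $\Gamma_\pm$.

For a sequence $\sigma$, let $\tau_n$ be the time of the $n$th return. During the
following step the atom stays within a bounded distance of
$X_n=X_0+L\sum_{0\le j<n}\sigma_j$, where $X_0$ may be any multiple of $L$. The
duration of a step is at most some $C_1$. By H\"older continuity, a change of the
symbols $\sigma_j$ with $j\ge n$ alters $\tau_n$ by at most some $C_2$,
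independent of $n$.

Take $c=L/(C_1+C_2)$, $\sigma_j=0$ for $j<0$, and $|X_0-f(0)|\le L$. Suppose that
the symbols with $j<n$ have been chosen. Let $\hat\tau_n$ be the value of $\tau_n$
when all later symbols are zero, and set
\be
e_n=f(\hat\tau_n)-X_n,\qquad\sigma_n={\rm sign}\,e_n .
\ee
Since $|\hat\tau_{n+1}-\hat\tau_n|\le C_1+C_2$, we have
$|e_{n+1}|\le|e_n-L\sigma_n|+L$. By induction $|e_n|\le2L$ for all $n$. The true
return times differ from $\hat\tau_n$ by at most $C_2$, and the theorem follows.

The choice $f=c(1+\tau)^{\mu/2}$ gives a trajectory with $x^2\asymp\tau^\mu$ for
each $0<\mu\le2$, and a bounded one for $\mu=0$. One may also take for $f$ the
sample paths of any L\'evy walk of speed $c$. The construction is measurable in
$f$, so it produces an ensemble of atoms that follows the walk with bounded error.
These ensembles are carried by the horseshoe and have zero Liouville measure.

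\section{Conclusion}

The atom-photon equations (\ref{sys}) are meromorphically integrable only at
exact resonance. Off resonance they have horseshoes throughout the window
(\ref{window}), except possibly on the closed analytic set $\Sigma$ of measure
zero. These horseshoes extend along the whole standing wave and contain every
pattern of slow flights and trappings. The results concern the full equations,
including the back action on the field.

The window covers the regime of cold atoms. For $\delta>0$, an atom prepared in
its ground state has $E=E_0+\alpha p^2/2$. Take the values used in \cite{PEZ},
$N=10$, $S^2=3/4$, $\alpha=10^{-3}$, and $\delta=1.2$ or $1.92$. Then
$E_1\ge\sqrt{P(0)}=\sqrt{30}$, and all momenta $0<|p|\le85$, in units of the
photon momentum, lie in the window.

Two questions remain open. We have not shown that $\Sigma$ is empty for
$\delta\ne0$. So Theorem~1, unlike Theorem~2, does not certify a particular
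numerical choice of the parameters. We also have not shown that the chaotic set
has positive Liouville measure, nor found the tail of the flight distribution
beyond the bound (\ref{kac}).

\end{document}
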